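# Shortest Path with Vector Costs: Tight Hardness and a Polynomial-Time Polylogarithmic Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming that NP has no subexponential-time algorithms, we determine the quasi-polynomial-time approximability of $\ell_p$-Shortest Path up to a constant factor, for every real $p\in[1,\infty]$. The optimal ratio is
$$\Theta\big(\min\{p,\log n\}\,(\log n/\log\log n)^{1-1/p}\big).$$
This closes the gaps left by Carlson, Makarychev and Mosenzon and answers their question about non-integer $p$. We also find the exact threshold on series-parallel graphs of fixed order. Finally, we give a polylogarithmic approximation in polynomial time on arbitrary directed graphs.

## 1. Introduction

An instance of $\ell_p$-Shortest Path consists of a directed graph $G=(V,E)$, vertices $s,t$, and costs $c_1,\dots,c_\ell:E\to\mathbb Q_{\ge0}$. The goal is an $s$–$t$ path $P$ minimizing $\|(c_1(P),\dots,c_\ell(P))\|_p$. The case $p=\infty$ is Robust Shortest Path.

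Put $n=\max\{|V|,|E|,\ell\}$ and assume $\ell\ge4$. We write $\log$ for $\log_2$, and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$ for a random variable $X$. Running times omit polynomial factors in the bit length of the costs. The exponent $p$ may depend on $n$. We assume that $1/p$ is computable within any error $\varepsilon$ in time $\mathrm{poly}(n,1/\varepsilon)$.

A single edge is a series-parallel graph of *order* 0. A parallel composition has the maximum order of its parts. A series composition, of any number of parts, has that maximum plus one.

### Previous results

**Hardness.** The best known bounds are due to Carlson, Makarychev and Mosenzon [CMM]. They assume
$$\mathrm{NP}\not\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{m^\delta}).\tag{H}$$
Against quasi-polynomial time, they prove hardness $\Omega(\log^2n/(\log\log n)^4)$ for $p=\infty$. For integers $p\ge2$, up to nearly $\log n/\log\log n$, they prove hardness
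$$\Omega\Big(\min\Big\{p\Big(\frac{\log n}{(\log\log n)^2}\Big)^{1-1/p},\ \frac{\log n}{\log\log n}\Big\}\Big).$$
They leave open any polylogarithmic upper or lower bound for non-integer $p$, such as $p=3/2$.

**Quasi-polynomial time.** Li, Xu and Zhang [LXZ] achieve ratio $O(\log n\log\ell)$ for $p=\infty$. Makarychev, Ovsiankin and Tani [MOT] achieve $O(p(\log n/\log\log n)^{1-1/p})$ for integer $p$, and hence $O(\log^2n/\log\log n)$ for $p=\infty$.

**Series-parallel graphs.** Let $Z_k$ be the size of generation $k$ of a branching process with $Z_0=1$ and Poisson(1) offspring. For integer $p$, the moment $\mathbb EZ_k^p$ is a higher-order Bell number, and $\|Z_k\|_p$ is the approximation threshold on graphs of order $k$ [MOT, CMM].

**Polynomial time.** For $p=\infty$, Bamas, Li and Rohwedder [BLR] achieve $O_\varepsilon(n^\varepsilon\log\ell)$ in time $n^{O(1/\varepsilon)}$. On general graphs, polylogarithmic ratios have been known only in quasi-polynomial time [TV]. For the related Submodular Orienteering problem, Rohwedder [R] recently obtained ratio $2^{O(\sqrt{\log n\log\log n})}$ in polynomial time.

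### New results

For a constant $a\ge1$, define
$$\Gamma=\min\{p,\log n\}\Big(\frac{\log n}{a\log\log n}\Big)^{1-1/p}.$$

**Theorem 1 (tight hardness).** Assume (H). There is a constant $\gamma>0$ such that, for every $a\ge1$ and every $p=p(n)\in[1,\infty]$, no deterministic algorithm with running time $2^{O(\log^an)}$ achieves ratio $\gamma\Gamma$ for all large $n$. This holds even on series-parallel graphs with 0/1 costs.

**Theorem 2 (matching algorithm).** For every $a\ge3$ and every $p=p(n)\in[1,\infty]$, a deterministic algorithm with running time $2^{O(\log^an)}$ achieves ratio $O(\Gamma)$ for large $n$. The hidden constant is absolute.

Thus the threshold is $\Theta(\log^2n/\log\log n)$ for $p=\infty$ and $\Theta((\log n/\log\log n)^{1/3})$ for $p=3/2$. The dependence on $a$ is also tight.

**Theorem 3 (exact constant).** Fix a real $p>1$, an integer $k\ge1$, and $\varepsilon>0$. On series-parallel graphs of order at most $k$, ratio $\|Z_k\|_p+\varepsilon$ is achievable in polynomial time, and ratio $\|Z_k\|_p-\varepsilon$ is NP-hard.

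**Theorem 4 (polynomial time).** For every $p\in[1,\infty]$, a randomized polynomial-time algorithm achieves expected ratio
$$O\big(\min\{p,\log\ell\}\,(\log n)^{5(1-1/p)}\big)$$
on arbitrary directed graphs. For Robust Shortest Path, the ratio is $O(\log^5n\log\ell)$.

We do not determine the optimal exponent of $\log n$ in polynomial time. The case $p=1$ is ordinary shortest path, so the proofs assume $p>1$.

### Ideas and credit

We use the recursive graph product of [CMM], and view a random cost coordinate as a branching process, as in [MOT]. The reductions in [CMM] need inverse-polynomial soundness, which costs a superpolynomial factor in size at every level. We instead use a short hash seed to give different individuals of the process different tests. Their fluctuations then cannot cancel, and a constant-gap PCP suffices. Hashing into buckets with independent signs is familiar from hitting sets for halfspaces [RS].

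The relaxation in Section 3 follows Makarychev and Sviridenko [MS], and Lemma 8 iterates their Poisson decoupling inequality.

Theorem 4 recursively chooses the midpoint of the path, as in [CP, LXZ]. The new ingredient is Lemma 10. It splits a flow according to its midpoint while keeping the relative densities smooth, so the relaxation need not record earlier choices. Its proof uses a soft maximum, reminiscent of exponential-shift clustering [MPX].

## 2. Hardness

### 2.1 Branching instances

Let $H$ be a series composition of *blocks* of parallel edges. Put $H^1=H$, and obtain $H^k$ by replacing each edge of $H$ with a copy of $H^{k-1}$. This graph has order $k$, and its edges are the words $e_1\cdots e_k\in E(H)^k$.

If $P$ is an $s$–$t$ path in $H^k$ and $w$ is a proper prefix of one of its edges, then the letters following $w$ in edges of $P$ form an $s$–$t$ path $P_w$ of $H$.

A *test* is a subset of $E(H)$. Suppose we have a finite set $\Sigma$ of *seeds*, and a test $T_\omega(w)$ for each seed $\omega$ and each word $w$ of length less than $k$. Index the cost coordinates by $\Sigma^k$. In coordinate $(\omega_1,\dots,\omega_k)$, the edge $e_1\cdots e_k$ costs 1 if
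$$e_j\in T_{\omega_j}(e_1\cdots e_{j-1})\qquad\text{for }j=1,\dots,k,$$
and costs 0 otherwise.

Fix $P$ and choose a uniformly random coordinate. Call a length-$j$ prefix of an edge of $P$ *alive* if it satisfies the first $j$ conditions. Let $Y_j$ count these prefixes. Then
$$Y_0=1,\qquad Y_{j+1}=\sum_{w\text{ alive},\ |w|=j}|P_w\cap T_{\omega_{j+1}}(w)|.\tag{1}$$
The objective value of $P$ is $|\Sigma|^{k/p}\|Y_k\|_p$. In both reductions below, a yes-instance has a path with $Y_k\equiv1$. The gap is therefore a lower bound on $\|Y_k\|_p$ in no-instances.

### 2.2 The construction for Theorem 1

By the PCP theorem [ALMSS], there is $\eta\in(0,1)$ for which the following problem is NP-hard. Given a formula with $M$ clauses, each on three distinct variables, distinguish:

- **Yes:** the formula is satisfiable.
- **No:** every assignment violates at least a $3\eta$ fraction of the clauses.

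Let $H$ have a block for each variable, with one edge per value. Let it also have a block for each clause, with one edge per satisfying assignment of that clause. Thus $|E(H)|\le13M$.

Consider a pair $h=(C,z)$, where $z$ is a variable of clause $C$, and a bit $\beta$. The test $T(h,\beta)$ contains the edge of block $z$ with value $\beta$, and the edges of block $C$ that give $z$ the value $1-\beta$. Every $s$–$t$ path $R$ of $H$ satisfies
$$|R\cap T(h,\beta)|=1+(-1)^\beta\xi(R,h),\tag{2}$$
where $\xi(R,h)\in\{-1,0,1\}$ is the value given to $z$ in block $C$ minus its value in block $z$.

In the yes-case, some $R$ has $\xi(R,h)=0$ for all $h$. In the no-case, every $R$ has $\Pr_h[\xi(R,h)\ne0]\ge\eta$.

Assume $M$ is large, and let $k$ be even with $\log M\le k\le M$. Let $B$ be the largest power of two that is at most $\log M$. Take a field $\mathbb F$ of characteristic two with $M^8\le|\mathbb F|<2M^8$. Embed $E(H)$ in $\mathbb F$, and regard a word $w$ as the polynomial whose coefficients are its letters.

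A seed $\omega$ consists of:

- a clause–variable pair $h$;
- a point $\zeta\in\mathbb F$;
- a polynomial $g$ over $\mathbb F$ of degree at most three;
- a vector $\chi\in\{0,1\}^B$.

From $1+\log B$ fixed bit positions of $g(w(\zeta))$, read a bit $\beta_w$ and a *bucket* $\iota_w\in[B]$. Set
$$T_\omega(w)=T(h,\beta_w\oplus\chi_{\iota_w}).$$

There are at most $3M(2M^8)^5M\le M^{43}$ seeds. Add zero coordinates so that $n=M^{43k}$. The instance is constructible in time $\mathrm{poly}(n)$. It has at least $M^k$ vertices, so $\log|V|=\Theta(\log n)$.

In the yes-case, taking every $P_w$ to be the consistent path $R$ gives $Y_k\equiv1$. For the next two lemmas, fix any path in a no-instance.

**Lemma 5.** Put $\kappa=\eta^2/80$. Condition on $\omega_1,\dots,\omega_j$, and write $y=Y_j$ and $\Delta=Y_{j+1}-y$. Then $\Delta$ is symmetric and $|\Delta|\le y$. If $y\le k^3$, every power of two $b$ with $1\le b\le\min\{B,y\}$ satisfies
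$$\Pr\big[\Delta\ge\kappa\sqrt{by}\big]\ge\kappa2^{-b}.$$

*Proof.* Put $\xi_w=\xi(P_w,h)$. By (1) and (2),
$$\Delta=\sum_{w\text{ alive}}(-1)^{\beta_w+\chi_{\iota_w}}\xi_w.$$
Thus $|\Delta|\le y$, and complementing $\chi$ negates $\Delta$.

The quantity $D=\sum_w\xi_w^2$ is at most $y$ and has mean at least $\eta y$. Hence $D\ge\eta y/2$ with probability at least $\eta/2$ over $h$.

The alive words are distinct polynomials of degree less than $k$. Their values at $\zeta$ are all distinct with probability at least $1-\binom y2k/|\mathbb F|\ge1/2$. Fix $h$ and $\zeta$ with these two properties. The pairs $(\beta_w,\iota_w)$ are now uniform and 4-wise independent.

Divide the buckets into $b$ equal groups, and let $S_i$ be the contribution of group $i$ to $\Delta$. For fixed $\chi$, it is a sum of $D$ symmetric, 4-wise independent variables in $\{0,\pm1\}$, each nonzero with probability $1/b$. With $v=D/b\ge\eta/2$, we get
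$$\mathbb ES_i^2=v,\qquad \mathbb ES_i^4\le v+3v^2\le5v^2/\eta.$$
Hölder's inequality gives $\mathbb E|S_i|\ge(\mathbb ES_i^2)^{3/2}/(\mathbb ES_i^4)^{1/2}\ge\sqrt{\eta v/5}$. Therefore $U=\sum_i|S_i|$ satisfies
$$\mathbb EU\ge b\sqrt{\eta v/5}\ge\eta\sqrt{by/10},\qquad \mathbb EU^2\le b^2v.$$
By the Paley–Zygmund inequality, $U\ge\eta\sqrt{by/40}$ with probability at least $\eta/20$.

Complementing $\chi$ on group $i$ negates $S_i$ and fixes the other sums. So, conditional on all the $|S_i|$, we have $\Delta=U$ with probability at least $2^{-b}$. Multiplying the four probabilities proves the lemma. ∎

In particular, $(Y_j)$ is a nonnegative martingale.

**Lemma 6.** For all $p\in(1,\infty]$, we have $\|Y_k\|_p=\Omega(\min\{p,kB\}\,k^{1-1/p})$. The constant depends only on $\eta$.

*Proof.* **Case $p\le k/2$.** For $q>1$ and $|u|\le1$,
$$\tfrac12\big((1+u)^q+(1-u)^q\big)\ge1+\tfrac14q(q-1)u^2.$$
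Indeed, one of $(1\pm u)^{q-2}$ is at least 1, so the second derivative of the left side is at least $q(q-1)/2$ on $(-1,1)$.

For $y\le k^3$, Lemma 5 with $b=1$ and symmetry give $\mathbb E\Delta^2\ge\kappa^3y$. Putting $\lambda=\kappa^3/4$, we obtain, for $1<q\le k$,
$$(1+1/k)\,\mathbb E(y+\Delta)^q\ge y^q+\lambda q(q-1)y^{q-1}.$$
This also holds for $y>k^3$, by Jensen's inequality, because the last term is then at most $y^q/k$. Hence $N_j(q)=(1+1/k)^j\,\mathbb EY_j^q$ satisfies
$$N_{j+1}(q)\ge N_j(q)+\lambda q(q-1)N_j(q-1).\tag{3}$$

Write $p=q+r$ with $q\in(1,2]$ and an integer $r\ge0$. Put $z_j=N_j(q)^{1/(q-1)}$. By Hölder's inequality,
$$1\le N_j(1)\le N_j(q-1)^{q-1}N_j(q)^{2-q}.$$
Thus $N_j(q-1)\ge z_j^{q-2}$. By (3) and Bernoulli's inequality,
$$z_{j+1}\ge z_j\big(1+\lambda(q-1)/z_j\big)^{1/(q-1)}\ge z_j+\lambda.$$
It follows that $N_{k/2}(q)\ge(\lambda k/2)^{q-1}$.

Now iterate (3) over the last $k/2$ steps, using $(q+i)(q+i-1)\ge i^2$ and Pascal's identity. With $0^0=1$, this gives
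$$N_k(p)\ge\binom{k/2}{r}\lambda^r(r!)^2N_{k/2}(q)\ge\Big(\frac{\lambda k}{2e^2}\Big)^{p-1}r^r.$$
Since $r\ge p-2$, we have $(r^r)^{1/p}=\Omega(p)$. Also $\mathbb EY_k^p\ge N_k(p)/e$. This proves the first case.

**Case $p>k/2$.** Let $b$ be the largest power of two that is at most $\min\{2p/k,B\}$. Put $\theta=(\kappa k/12)^2b\le k^3$. Call a step *successful* if
$$\Delta\ge\kappa\sqrt{y\min\{b,y\}/2}.$$
While $1\le y\le\theta$, a step is successful with conditional probability at least $\kappa2^{-b}$. This is Lemma 5, applied with the largest power of two that is at most $\min\{b,y\}$.

A success multiplies $y$ by at least $1+\kappa/2$ if $y<b$. It increases $\sqrt y$ by at least $\kappa\sqrt b/6$ if $y\ge b$. Since $k\ge b$ and $k$ is large, $k/2$ consecutive successes reach $b$, and another $k/2$ reach $\theta$. Therefore
$$\Pr[\max_jY_j\ge\theta]\ge(\kappa2^{-b})^k.$$
For finite $p$, Doob's maximal inequality for the submartingale $Y_j^p$ gives
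$$\|Y_k\|_p\ge\theta(\kappa2^{-b})^{k/p}\ge\theta\kappa^2/4=\Omega(k\min\{p,kB\}).$$
The case $p=\infty$ follows by monotonicity in $p$. ∎

**Proof of Theorem 1.** By (H), there is $\delta\in(0,1)$ such that the PCP gap problem cannot be solved in time $2^{O(M^\delta)}$. Take $k=2\lceil M^{\delta/(2a)}\rceil$.

We have $\log n=43k\log M$ and $\log\log n\ge\delta\log M/(2a)$. Consequently,
$$k\ge\frac{\delta\log n}{86a\log\log n},\qquad kB\ge\frac{\log n}{86},\qquad\log^an=o(M^\delta).$$
By Lemma 6, the gap between yes- and no-instances is at least $2\gamma\Gamma$, where $\gamma$ depends only on $\eta$ and $\delta$. An algorithm as in the theorem would therefore solve the gap problem in time $2^{O(M^\delta)}$. ∎

### 2.3 The hardness part of Theorem 3

We use Feige's multi-prover system [F], in the form given in [BCMN] and [CMM, Theorem 2.2]. Fix $r\ge2$. An instance is an $r$-partite $r$-uniform hypergraph with constant-size sets of labels and colors. For every hyperedge $h$ and vertex $u\in h$, a given map sends labels of $u$ to colors. It is NP-hard to distinguish:

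- **Yes:** some labeling makes all $r$ colors equal in every hyperedge.
- **No:** under every labeling, the $r$ colors are pairwise distinct in at least a $1-1/r$ fraction of the hyperedges.

Let $H$ have one block per vertex and one edge per label. Consider a hyperedge $h=(u_1,\dots,u_r)$ and a function $f$ from colors to $[r]$. The test $T(h,f)$ contains, for each $i$, the labels of $u_i$ whose color in $h$ is sent to $i$ by $f$.

If the colors of a labeling in $h$ are equal, its path meets the test exactly once. If they are distinct, the intersection size is Binomial$(r,1/r)$ for a random $f$.

Let $\mathcal T$ be the set of pairs $(h,f)$. Take a field $\mathbb F$ of polynomial size at least $\max\{r|\mathcal T|,|E(H)|^k\}$. Fix $\psi:\mathbb F\to\mathcal T$ whose fiber sizes differ by at most one. Identify the words of each length with distinct field elements. A seed is a polynomial $g$ of degree less than $r^k$, and $T_g(w)=T(\psi(g(w)))$. For constant $r$ and $k$, the instance has polynomial size. A yes-instance has a path with $Y_k\equiv1$.

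Consider any path in a no-instance. Since $Y_j\le r^j$, the alive words receive independent tests, conditional on the past. Each offspring distribution is within total variation distance $3/r$ of Poisson(1). The nonuniformity of $\psi$, the exceptional hyperedges, and the Poisson approximation of the binomial each contribute at most $1/r$.

Coupling the processes one generation at a time gives
$$\Pr[Y_k\ne Z_k]\le\sum_{j<k}\frac3r\,\mathbb EZ_j=\frac{3k}r.$$
By Cauchy–Schwarz, $\mathbb EY_k^p\ge\mathbb EZ_k^p-(3k\,\mathbb EZ_k^{2p}/r)^{1/2}$. All moments of $Z_k$ are finite, so a sufficiently large $r$ proves the claim. ∎

## 3. A linear program

A *decomposition* of a unit $s$–$t$ flow $x$ in a directed acyclic graph (DAG) is a random $s$–$t$ path $Q$ with $\Pr[e\in Q]=x_e$ for every edge $e$.

At a loss of $1+\varepsilon$, we may assume that the costs are integers bounded by $\mathrm{poly}(n,1/\varepsilon)$. To see this, guess the largest cost entry $\tau$ on an optimal path and forbid edges with larger entries. If $\tau=0$, we are done. Otherwise, round all entries up to multiples of $\varepsilon\tau/n^2$ and rescale. Rounding changes the value of any path by at most $\varepsilon\tau\le\varepsilon\,\mathrm{OPT}$.

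**Lemma 7.** For such an instance on a DAG, with $p<\infty$, we can compute in time $\mathrm{poly}(n,p,1/\varepsilon)$ a unit flow $x$ that has decompositions $Q_1,\dots,Q_\ell$ with
$$\sum_i\mathbb E\,c_i(Q_i)^p\le(1+\varepsilon)\mathrm{OPT}^p.$$

*Proof.* For each $i$, form a DAG on pairs $(v,z)$, where $z$ is the accumulated $c_i$-cost. Each allowed edge $e=(u,v)$ has copies $(u,z)\to(v,z+c_i(e))$.

Require a unit flow in each of these DAGs from $(s,0)$ to the vertices $(t,z)$, with total flow $x_e$ on the copies of $e$. Charge $z^p$, rounded to a rational within a factor $1+\varepsilon$, per unit of flow ending at $(t,z)$. Minimize the total charge.

An optimal path gives a feasible solution of this linear program. Decomposing the $i$th flow into paths gives $Q_i$. ∎

For Theorems 2 and 4 we replace $p$ by $\min\{p,\log\ell\}$. This changes every norm by a factor of at most two.

## 4. Matching upper bounds

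The *Markov walk* of a unit flow $x$ starts at $s$ and leaves each vertex along an edge $e$ chosen with probability proportional to $x_e$.

For nonnegative random variables with finite moments, write $X\preceq X'$ if $\mathbb E\phi(X)\le\mathbb E\phi(X')$ for every nondecreasing convex $\phi$ of polynomial growth. This order is preserved by mixtures and independent sums.

**Lemma 8.** Let $x$ be a unit flow in a series-parallel graph of order at most $k$. Let $P$ be its Markov walk and $Q$ any decomposition of it. For every cost $c\ge0$,
$$c(P)\preceq Z_k\,c(Q),$$
where $Z_k$ is independent of $Q$.

*Proof.* We induct on the graph. For a single edge, the claim is Jensen's inequality. In a parallel composition, $P$ and $Q$ enter each part with the same probability, so we condition on that part.

In a series composition, the parts $P_i$ of $P$ are independent Markov walks. Let $Q_i$ be the parts of $Q$, and put
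$$U_i=Z_{k-1}c(Q_i),\qquad U=\sum_iU_i=Z_{k-1}c(Q).$$
By induction, $c(P_i)\preceq U_i$.

Let $\Pi_\tau(X)$ denote a sum of Poisson($\tau$) many independent copies of $X$. Different such sums are independent. We show that
$$c(P)\preceq\sum_i\Pi_1(U_i)\preceq\Pi_1(U)\preceq Z_kc(Q).$$
For $z,u_i\ge0$, convexity gives
$$\phi\Big(z+\sum_iu_i\Big)-\phi(z)\ge\sum_i\big(\phi(z+u_i)-\phi(z)\big).\tag{4}$$

Applying (4) with $z=0$ to the summands of $\Pi_1(X)$, and taking expectations, shows $X\preceq\Pi_1(X)$. This proves the first comparison.

For the second, let $X_\tau=\Pi_\tau(U)+\sum_i\Pi_{1-\tau}(U_i)$, independent of the vector $(U_i)_i$. Differentiating the Poisson probabilities, which is justified by the finite moments, gives
$$\frac{d}{d\tau}\mathbb E\phi(X_\tau)=\mathbb E\Big[\phi(X_\tau+U)-\phi(X_\tau)-\sum_i\big(\phi(X_\tau+U_i)-\phi(X_\tau)\big)\Big].$$
This is nonnegative by (4).

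For the third, write $\Pi_1(U)=\sum_{j\le N}Z^{(j)}S^{(j)}$, using independent copies of $Z_{k-1}$ and $c(Q)$. The sum $Z=\sum_{j\le N}Z^{(j)}$ has the law of $Z_k$. Condition on $N$ and the $Z^{(j)}$. If $Z=0$, both sides vanish. Otherwise $\Pi_1(U)$ is a convex combination of the variables $ZS^{(j)}$, and Jensen's inequality applies. ∎

**The algorithm of Theorem 3.** Take the flow from Lemma 7. By Lemma 8, its Markov walk satisfies
$$\mathbb E\sum_ic_i(P)^p\le(1+\varepsilon)\,\mathbb EZ_k^p\cdot\mathrm{OPT}^p.$$
Given a prefix of the walk, the law of each $c_i(P)$ can be computed by dynamic programming, because the costs are small integers. The method of conditional expectations therefore gives a deterministic $(1+O(\varepsilon))\|Z_k\|_p$-approximation. Its running time is $\mathrm{poly}(n,p,1/\varepsilon)$ for every $k$. ∎

**Proof of Theorem 2.** It is shown in [MOT, Section 2] that
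$$\|Z_k\|_p=O(pk^{1-1/p})\tag{5}$$
for all positive integers $p$ and $k$. Since $\log\mathbb EZ_k^p$ is convex in $p$, interpolation between consecutive integers extends (5) to all real $p\ge1$.

We unfold $G$ into a series-parallel graph, following [LXZ]. Put $B=\lceil\log^{a-2}n\rceil$ and $k=\lceil\log n/\log B\rceil$. Add a zero-cost loop at $t$, and let $G_0(u,v)$ consist of a parallel copy of each edge from $u$ to $v$.

For every sequence $u=u_0,\dots,u_B=v$, compose the graphs $G_j(u_{i-1},u_i)$ in series, provided none is empty. Let $G_{j+1}(u,v)$ be the parallel composition of the results.

Paths in $G_k(s,t)$ correspond, with the same costs, to $s$–$t$ walks with $B^k\ge n$ edges. Removing cycles from a walk increases no cost, so the optimum is unchanged. The graph $G_k(s,t)$ has order at most $k$ and size $n^{O(Bk)}=2^{O(\log^an)}$.

Since $a-2\ge a/3$, we have $k=O(\log n/(a\log\log n))$ for large $n$. The preceding algorithm and (5) give ratio $O(\Gamma)$. ∎

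## 5. Polynomial time on arbitrary graphs

We prove a rounding theorem whose algorithm does not look at the costs.

**Theorem 9.** Let $d\ge1$. Consider a simple DAG with layers $V_0=\{s\},V_1,\dots,V_{2^d}=\{t\}$, each of size at most $2^d$, in which every edge goes to the next layer. Given a rational unit flow $x$, we can sample in polynomial time an $s$–$t$ path $P$ in the support of $x$ such that
$$\|c(P)\|_p=O\big(p\,d^{5(1-1/p)}\big)\,\|c(Q)\|_p$$
for every cost $c\ge0$, every decomposition $Q$ of $x$, and every real $p>1$.

**Proof of Theorem 4 from Theorem 9.** Delete loops, and subdivide edges to make $G$ simple, with at most $2n$ vertices. Then add a zero-cost loop at $t$. Put $d=\lceil\log 2n\rceil$ and form the layered graph of $s$–$t$ walks of length $2^d$.

Apply Lemma 7 and round its flow. Summing Theorem 9 over the coordinates, with $Q=Q_i$ for coordinate $i$, gives
$$\Big(\mathbb E\sum_ic_i(P)^p\Big)^{1/p}=O\big(p\,d^{5(1-1/p)}\big)\mathrm{OPT}.$$
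By Jensen's inequality, this bounds the expected objective. Finally, remove cycles from the walk. ∎

### 5.1 Splitting a flow smoothly

For probability vectors, write $\mathrm{TV}(\pi,\pi')=\sum_m(\pi_m-\pi'_m)_+$.

**Lemma 10.** Let $y$ be a unit $s'$–$t'$ flow in a layered DAG. Let $L$ be a layer strictly between $s'$ and $t'$, let $w_m$ be the flow through $m\in L$, and let $0<\varepsilon\le1$. For an edge $e$, write $e^-$ for its endpoint nearer to $L$, and $e^+$ for the other endpoint.

There are probability vectors $\pi(v)$ on $L$, one for each vertex $v$, and $s'$–$t'$ flows $f^m$ of value $w_m$ passing entirely through $m$, such that
$$\sum_mf^m=y,\qquad|f^m_e-\pi_m(e^-)y_e|\le\varepsilon\,\pi_m(e^-)y_e,\tag{6}$$
and
$$\sum_ey_e\,\mathrm{TV}(\pi(e^-),\pi(e^+))\le\frac{2\ln|L|}\varepsilon.\tag{7}$$

*Proof.* For $m\in L$, we require $\pi(m)$ to be the point mass at $m$. It suffices to treat the part of the graph after $L$, with the bound $\ln|L|/\varepsilon$. Reversing edges handles the part before $L$, and the two solutions join at $L$.

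Let $\mathcal K$ be the compact convex set of pairs $(\pi,f)$ satisfying (6) and the point-mass conditions. We do not impose flow conservation on $f$. For real potentials $D_m(v)$ with $D_m(t')=0$, define
$$\mathcal L=\varepsilon\sum_{e=(u,v)}y_e\mathrm{TV}(\pi(u),\pi(v))+\sum_m\Big(w_mD_m(m)+\sum_{e=(u,v)}f_e^m\big(D_m(v)-D_m(u)\big)\Big).$$
The supremum over $D$ is infinite unless every $f^m$ is an $m$–$t'$ flow of value $w_m$. In that case it equals the first term.

The function $\mathcal L$ is continuous and convex in $(\pi,f)$, and affine in $D$. By the minimax theorem, it suffices to find, for each fixed $D$, a point of $\mathcal K$ with $\mathcal L\le\ln|L|$.

For $v\notin L$, set
$$F(v)=\ln\sum_m\exp D_m(v),\qquad\pi_m(v)=\exp\big(D_m(v)-F(v)\big).$$
For $m\in L$, set $F(m)=D_m(m)$.

Fix an edge $e=(u,v)$. For $m$ in the support of $\pi(u)$, put $g_m=\ln(\pi_m(u)/\pi_m(v))$, so that
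$$D_m(v)-D_m(u)=F(v)-F(u)-g_m.$$
Let $J=\{m:g_m>0\}$ and $\alpha=\sum_{m\in J}\pi_m(u)$. Choose
$$f_e^m=y_e\pi_m(u)\big(1-\varepsilon\alpha+\varepsilon\mathbf 1_{m\in J}\big).$$
This satisfies (6).

The sum $\sum_m\pi_m(u)g_m$ is a relative entropy, so it is nonnegative. Also $\pi_m(u)g_m\ge\pi_m(u)-\pi_m(v)$. Hence
$$\sum_mf_e^mg_m\ge\varepsilon y_e\sum_{m\in J}\pi_m(u)g_m\ge\varepsilon y_e\mathrm{TV}(\pi(u),\pi(v)).$$
Substituting this into $\mathcal L$ and using conservation of $y$, we obtain
$$\mathcal L\le\sum_mw_mF(m)+\sum_{e=(u,v)}y_e\big(F(v)-F(u)\big)=F(t')=\ln|L|.\qquad∎$$

### 5.2 The rounding algorithm

A *slab* is the subgraph between two layers. A *profile* is a nonnegative function $\rho$ on the vertices and edges of a slab. Writing $x_v$ for the flow through $v$, define
$$\mathcal V(\rho)=\sum_{v\text{ in the first layer}}x_v\rho(v)+\sum_{e=(u,v)}x_e\big[(\rho(e)-\rho(u))_++(\rho(v)-\rho(e))_+\big].$$
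For every decomposition $Q$ of $x$, this is the expected upward variation of $\rho$ along $Q$, starting from zero. It follows that restricting $\rho$ to a smaller slab cannot increase $\mathcal V$, and that
$$\mathbb E\max_{e\in Q}\rho(e)\le\mathcal V(\rho).\tag{8}$$
Here and below, functions on a slab are taken to be zero on edges outside it.

Set
$$\varepsilon=\frac1{2d},\qquad A=8d^2,\qquad K_j=1+(d+2j)A,\qquad K=4dA.$$
For $j\le d$, we have $K_j\le K$, $(1-\varepsilon)^j\ge1/2$, and $(1+\varepsilon)^j\le2$.

A *state of depth $j$* consists of a slab of length $2^{d-j}$, a unit flow $y$ from one vertex of its first layer to one vertex of its last layer, and a profile $\rho$. We require
$$(1-\varepsilon)^jx_e\rho(e)\le y_e\le(1+\varepsilon)^jx_e\rho(e),\qquad\sigma:=K_j-\mathcal V(\rho)\ge A.\tag{9}$$
Call $\sigma$ the *slack*. The root state is $y=x$, $\rho\equiv1$, with slack $dA$.

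**Lemma 11.** Consider a state of depth $j<d$ with middle layer $L$. There are flows $f^m$ between the endpoints of $y$, each passing entirely through $m\in L$, and profiles $\rho^m$, such that
$$\sum_mf^m=y,\qquad\sum_m\mathcal V(\rho^m)\le\mathcal V(\rho)+A,$$
$$(1-\varepsilon)^{j+1}x_e\rho^m(e)\le f^m_e\le(1+\varepsilon)^{j+1}x_e\rho^m(e).$$

*Proof.* Apply Lemma 10 to $y$. Put $\pi(e)=\pi(e^-)$ and $\rho^m=\rho\pi_m$. By (6) and (9), only the bound on $\mathcal V$ remains to be checked.

For a vertex and an incident edge, denoted $z,z'$ in either order,
$$\sum_m(\rho^m(z')-\rho^m(z))_+\le(\rho(z')-\rho(z))_++\min\{\rho(z),\rho(z')\}\,\mathrm{TV}(\pi(z),\pi(z')).$$
Using $x_e\rho(e)\le2y_e$ and (7), we conclude that
$$\sum_m\mathcal V(\rho^m)-\mathcal V(\rho)\le\sum_ex_e\rho(e)\,\mathrm{TV}(\pi(e^-),\pi(e^+))\le\frac{4\ln|L|}\varepsilon\le A.\qquad∎$$

At a state of depth $j<d$, the algorithm proceeds as follows.

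1. Find flows and profiles as in Lemma 11. Let $w_m$ be the value of $f^m$.
2. For $w_m>0$, put $h_m=(K_j+A-\mathcal V(\rho^m)/w_m)_+$. Choose $m$ with probability proportional to $w_mh_m$.
3. Restrict $(f^m/w_m,\rho^m/w_m)$ to the two halves of the slab. Recurse on both with independent randomness.

Since $\sum_mw_m=1$, the normalizing constant in step 2 satisfies
$$\sum_{m:\,w_m>0}w_mh_m\ge K_j+A-\sum_m\mathcal V(\rho^m)\ge\sigma>0.\tag{10}$$
For the chosen $m$, each child has slack at least
$$K_{j+1}-\mathcal V(\rho^m)/w_m=h_m+A.\tag{11}$$
Both children are therefore valid states. At depth $d$, each flow is the indicator of a single edge. These edges form the output path $P$.

**Running time.** There are fewer than $2^{d+1}$ states. The conditions of Lemma 11 form a linear program of polynomial size, after introducing nonnegative variables for the $w_m$ and the positive parts. We compute a vertex solution.

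The coefficient matrix has bit length polynomial in the original input. The numerical data of the current state enter only the right-hand side. Store each state as an integer vector over a common denominator. By Cramer's rule, solving the program increases its bit length by an additive polynomial. Division by $w_m$ only replaces the common denominator by the numerator of $w_m$. Thus all bit lengths remain polynomial.

### 5.3 The cost of the path

Associate with each state the scaled flow $\hat y=Ky/\sigma$. Then $y\le\hat y\le4dy$, and $\hat y=4x$ at the root. By (10) and (11), the scaled flows $\hat y',\hat y''$ of the two children satisfy, edge by edge,
$$\mathbb E[\hat y'+\hat y''\mid\text{parent}]\le\sum_{m:\,w_mh_m>0}\frac{w_mh_m}\sigma\cdot\frac{Kf^m}{w_mh_m}\le\hat y.\tag{12}$$

The next lemma is a standard exponential-moment induction on a tree; compare [LXZ].

**Lemma 12.** Suppose a cost $c\ge0$ satisfies $c\cdot\hat y\le R$ at every state, where $R>0$. Then, for all $\tau\ge0$,
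$$\mathbb E\,(c(P)-4dR\tau)_+\le16e^{-\tau}\,c\cdot x.$$

*Proof.* Give each state the weight $W=c\cdot\hat y/R\in[0,1]$. Let $X$ be the total weight of the leaves below it. We claim that, at depth $j$,
$$\mathbb E[e^{X/(4d)}\mid\text{state}]\le1+\frac W{d+j}.$$
At depth $d$, this is the inequality $e^{W/(4d)}\le1+W/(2d)$.

For the induction step, put $\theta=1/(d+j+1)$. Given the children, their subtrees are independent, and their weights satisfy
$$(1+\theta W')(1+\theta W'')\le1+(\theta+\theta^2)(W'+W'').$$
Now apply (12) and $\theta+\theta^2\le1/(d+j)$.

At the root, we get $\mathbb E[e^{X/(4d)}-1]\le4\,c\cdot x/(Rd)$. The lemma follows from $c(P)\le RX$ and the inequality $(z-\tau)_+\le e^{-\tau}(e^z-1)$ for $z,\tau\ge0$. ∎

**Proof of Theorem 9.** We split the cost into dyadic levels, as in Marcinkiewicz interpolation. Put $S=c(Q)$. For $i\in\mathbb Z$, let $E_i$ be the event $2^{i-1}<S\le2^i$. On the support of $x$, define
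$$c^{(i)}_e=c_e\Pr[E_i\mid e\in Q],\qquad s_i=c^{(i)}\cdot x=\mathbb E[S\mathbf 1_{E_i}].$$
On this support, $c=\sum_ic^{(i)}$, with finitely many nonzero terms. By (8) and (9), every state satisfies
$$c^{(i)}\cdot\hat y\le8d\;\mathbb E\Big[\mathbf 1_{E_i}\sum_{e\in Q}\rho(e)c_e\Big]\le8d\,2^i\,\mathcal V(\rho)\le8dK2^i.$$
With $\Lambda=32d^2K=1024d^5$, Lemma 12 gives
$$\mathbb E\,(c^{(i)}(P)-\Lambda2^i\tau)_+\le16s_ie^{-\tau}.$$

For $\theta>0$, apply this with $\tau_i=p\max\{0,\ln(\theta/2^i)\}$. We have
$$\sum_i2^i\tau_i\le p\theta\ln2\sum_{r\ge0}(r+1)2^{-r}\le3p\theta.$$
Subadditivity of the positive part therefore gives
$$\mathbb E\,(c(P)-3p\Lambda\theta)_+\le16\sum_is_i\min\{1,2^i/\theta\}^p.$$

Multiply by $p(p-1)\theta^{p-2}$ and integrate over $\theta>0$. The left side becomes $\mathbb Ec(P)^p/(3p\Lambda)^{p-1}$. The right side becomes
$$16p^2\sum_is_i2^{i(p-1)}\le16p^2\,2^{p-1}\,\mathbb ES^p.$$
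Hence $\mathbb Ec(P)^p\le16p^2(6p\Lambda)^{p-1}\,\mathbb ES^p$. Taking $p$th roots proves the theorem. ∎

## References

- **[ALMSS]** S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 1998.
- **[BCMN]** S. Bhattacharya, P. Chalermsook, K. Mehlhorn, A. Neumann. New approximability results for the robust $k$-median problem. SWAT 2014.
- **[BLR]** É. Bamas, S. Li, L. Rohwedder. Randomized rounding over dynamic programs. arXiv:2511.03490.
- **[CMM]** C. Carlson, Y. Makarychev, R. Mosenzon. Hardness of approximation for shortest path with vector costs. SODA 2026. arXiv:2510.21058.
- **[CP]** C. Chekuri, M. Pál. A recursive greedy algorithm for walks in directed graphs. FOCS 2005.
- **[F]** U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM*, 1998.
- **[LXZ]** S. Li, C. Xu, R. Zhang. Polylogarithmic approximations for robust $s$-$t$ path. ICALP 2024. arXiv:2305.16439.
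- **[MOT]** Y. Makarychev, M. Ovsiankin, E. Tani. Approximation algorithms for $\ell_p$-shortest path and $\ell_p$-group Steiner tree. arXiv:2404.17669.
- **[MPX]** G. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
- **[MS]** K. Makarychev, M. Sviridenko. Solving optimization problems with diseconomies of scale via decoupling. *J. ACM*, 2018.
- **[R]** L. Rohwedder. Approximating submodular orienteering via rooted subgraph decomposition. arXiv:2611.03212.
- **[RS]** Y. Rabani, A. Shpilka. Explicit construction of a small $\epsilon$-net for linear threshold functions. *SIAM J. Comput.*, 2010.
- **[TV]** M. Taziki, A. Vakilian. Approximation algorithms for multi-criteria network design problems. arXiv:2611.04742.
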